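\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Towards defect-free phosphorus qubit arrays in silicon: optimal phosphine dosing and a way past its limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donor qubits can be positioned in silicon by opening atomic-scale windows in a hydrogen resist. A large array needs one donor in every window, however, and phosphine delivers this only by chance. We solve the dosing problem in a kinetic model that includes both crowding of the window and decay of the resist. A single differential equation gives a schedule of rising pressure and temperature, and we prove that no schedule has an asymptotically smaller error. On a stable resist it improves on the best constant pressure by an unbounded factor. On a decaying resist it fixes the lowest error that phosphine alone can reach. We then show that a removable inhibitor molecule with four stated properties passes this limit without further use of the tip, reducing the dosing time for $N$ donors from a power of $N$ to a power of $\ln N$. The results are theoretical, and a suitable inhibitor has yet to be demonstrated.
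\end{abstract}

\maketitle

The spin of a phosphorus donor in silicon is a long-lived quantum bit (qubit). Kane's design for a quantum computer \cite{kane} places such donors one at a time, about 20 nm apart, beneath metal control gates. O'Brien \emph{et al.} \cite{obrien} took the first step towards building it. They removed hydrogen from Si(001)2$\times$1:H with a scanning tunnelling microscope (STM) and reported the adsorption of single phosphine molecules at a short line of exposed sites. Incorporation of the phosphorus \cite{schofield} and a single-atom transistor \cite{fuechsle} followed.

A central difficulty in extending this process is yield. If each site fails independently with probability $\epsilon$, an array of $N$ sites is complete with probability $(1-\epsilon)^N$, so $\epsilon$ must be of order $1/N$ or less. A window of one silicon dimer admits one molecule but leaves it no room to shed its hydrogen \cite{wyrick}. A window of three dimers gives it room but also admits competitors, and its measured yield after room temperature dosing is $63\pm10\%$ \cite{ivie}.

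Several remedies have been explored. Wyrick \emph{et al.} \cite{wyrick} stripped each adsorbed molecule with the tip and obtained a donor in 12 of 12 trials. Stock \emph{et al.} \cite{stock} reached $97\pm2\%$ by replacing phosphorus with arsenic, and halogen chemistry is also under study \cite{pavlova}. The closest work to ours is that of Ivie \emph{et al.} \cite{ivie}, who simulated dosing at constant pressure and temperature. They predicted a yield of $99\pm1\%$ after a week at room temperature, and no failures within their 200-run samples at 150\,$^\circ$C. They noted that heating endangers the resist, and left open both the best compromise and the ultimate yield. Here we answer these two questions analytically, for all time-dependent schedules, in a reduced model of the same competition. We then give a process that passes the resulting limit.

Successful loading has three requirements. A molecule must arrive before the dose ends. It must arrive before the window is spoiled by migrating hydrogen or background gas. It must then dissociate before later arrivals fill the space that it needs. We treat each of these below. Errors in lithography and in the final silicon overgrowth are separate problems and are not counted.

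The first step is to specify the kinetics. Phosphine adsorbs as PH$_2$+H and dissociates further using neighbouring dimers \cite{warschkow}. Following Ref.~\onlinecite{ivie}, we call a window committed once it holds a bridging PH fragment, and count it as yielding one donor. A window that collects $m$ molecules before committing is jammed, and fails with probability $q>0$. Saturation dosing suggests $q\approx1/2$ \cite{wyrick}. Three molecules fill the window, but two may already obstruct it, so we treat both $m=2$ and $m=3$ and write $\nu=m-1$.

Let $\lambda(t)$ be the capture rate of an empty window, which is set by the pressure, and let $T(t)$ be the temperature. An empty window spoils at rate $h(T)$. An uncommitted window holding $j$ molecules captures another at rate $b_j\lambda$, where $b_j=1-j/3$, and commits at rate $k_j(T)$. The occupation probabilities obey
\begin{align}
\dot p_0&=-(\lambda+h)p_0,\nonumber\\
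\dot p_j&=b_{j-1}\lambda p_{j-1}-(b_j\lambda+k_j)p_j,\quad 1\le j\le\nu,
\label{model}
\end{align}
with $p_0(0)=1$. The gas is removed at time $D$, after which every loaded, unjammed window commits. The error is therefore
\begin{equation}
\epsilon=p_0(D)+A(D),\quad A(t)=\int_0^t(hp_0+qb_\nu\lambda p_\nu)\,dt'.
\label{error}
\end{equation}
The rates are continuous on a closed range of allowed temperatures, over which desorption of phosphine is neglected. Since $k_1$ and $k_2$ describe the same reaction, we take their ratio to be independent of $T$. We define the times $\tau(T)$ and $c(T)$ by
\begin{equation}
\tau^\nu=q\prod_{j=1}^{\nu}\frac{b_j}{k_j},\qquad c^\nu=m^m\tau^\nu ,
\label{tau}
\end{equation}
so that $c=4\tau$ for $m=2$ and $c=\sqrt{27}\,\tau$ for $m=3$. The products $a_j=ck_j$ are then independent of temperature.

The dosing schedule is obtained from the solution $w(s)$ of
\begin{equation}
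w'=\max_T\left[\frac{1}{c(T)}-\frac{h(T)}{\nu}\,w^m\right],\qquad w(0)=1 .
\label{ode}
\end{equation}
We assume that the right-hand side is positive at $w=1$, so that $w$ increases. When a time $s=D-t$ remains, the sample is held at the maximising temperature and the pressure is set to give
\begin{equation}
\lambda=\frac{m}{c\,w(s)} .
\label{schedule}
\end{equation}
Put $W=w(D)$. Our main result is that this schedule achieves
\begin{equation}
\epsilon\le W^{-\nu},
\label{upper}
\end{equation}
whilst every schedule $\lambda(t)$, $T(t)$ of the same duration has
\begin{equation}
\epsilon\ge W^{-\nu}\left(1-C\,W^{-1/2}\ln W\right)
\label{lower}
\end{equation}
for large $W$. The constant $C$, and the threshold on $W$, depend only on $m$, $q$ and $k_2/k_1$. Pulses of any height and thermal cycling are included. Both proofs use the verification method of dynamic programming \cite{bellman}.

To prove Eq.~(\ref{upper}), let $F_0=w^{-\nu}$, $F_m=q$ and $F_j=q\prod_{i=j}^{\nu}(b_i\lambda/k_i)$ for $1\le j\le\nu$, with $w$ evaluated at $D-t$. Set $\Psi=A+\sum_{j=0}^\nu p_jF_j$. Since $k_jF_j=b_j\lambda F_{j+1}$, Eq.~(\ref{model}) gives
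\begin{align}
\dot\Psi={}&p_0\left[\dot F_0-(\lambda+h)F_0+\lambda F_1+h\right]\nonumber\\
&+\sum_{j=1}^\nu p_j\left[\dot F_j-b_j\lambda F_j\right].
\end{align}
Equations (\ref{tau})--(\ref{schedule}) give $F_1=F_0/m$ and $\dot F_0=\nu/(cw^m)-h$, so the first bracket equals $-hF_0\le0$. Because $\lambda/k_i=m/(a_iw)$, each $F_j$ in the sum is a constant times $w^{-(m-j)}$. Using $w'\le1/c$ and $m\le3$, we find
\[
\dot F_j=(m-j)\frac{w'}{w}F_j\le\left(1-\frac jm\right)\lambda F_j\le b_j\lambda F_j .
\]
Hence $\Psi$ never increases. As $F_0=1$ at $t=D$, it follows that $\epsilon\le\Psi(D)\le\Psi(0)=W^{-\nu}$.

To prove Eq.~(\ref{lower}), take an arbitrary schedule and put $y_j=p_j/p_0$. Equation (\ref{model}) implies
\begin{equation}
\dot y_j\ge b_{j-1}\lambda y_{j-1}-k_jy_j .
\label{ratio}
\end{equation}
Let $\omega=w(D-t)+\sqrt W$ and $V=\omega^{-\nu}$. Then $\dot\omega\le0$, and Eq.~(\ref{ode}) shows that, whatever temperature is in use,
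\begin{equation}
\dot V\ge\frac{\nu}{c\,\omega^m}-h .
\label{vdot}
\end{equation}
For a constant $\gamma=1+\delta\le2$ to be chosen, define $Y_0=1$ and
\begin{gather}
Y_j=y_j\prod_{i=1}^j\frac{\gamma a_i\omega}{m\,b_{i-1}},\qquad
R=\omega^{-m}\sum_{j=1}^\nu\frac{\psi_j(Y_j)}{a_j},\nonumber\\
\psi_j(Y)=\int_0^Y\frac{dx}{\max(x,m^{-j})} .
\end{gather}
Each $\psi_j$ is increasing and concave, with $Y\psi_j'\le\min(1,\psi_j)$. From Eq.~(\ref{ratio}),
\[
\dot Y_j\ge\frac{\gamma a_j\omega}{m}\lambda Y_{j-1}-k_jY_j+j\frac{\dot\omega}{\omega}Y_j .
\]
The terms of $\dot R$ containing $\dot\omega$ are positive multiples of $-\dot\omega\,(m\psi_j-jY_j\psi_j')\ge0$. Dropping them and using $k_j/a_j=1/c$ leaves
\begin{equation}
\dot R\ge\frac{\gamma\lambda V}{m}\sum_{j=1}^\nu Y_{j-1}\psi_j'(Y_j)-\frac{\nu}{c\,\omega^m}.
\label{rdot}
\end{equation}
Since $\prod_j a_j=m^mq\prod_j b_j$, the loss from jamming satisfies
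\begin{equation}
\gamma^m qb_\nu\lambda p_\nu=p_0\,\frac{\gamma\lambda V}{m}\,Y_\nu .
\label{jam}
\end{equation}
These two expressions are linked by the inequality
\begin{equation}
Y_\nu+\sum_{j=1}^\nu\frac{Y_{j-1}}{\max(Y_j,m^{-j})}\ge m .
\label{amgm}
\end{equation}
If $Y_j\ge m^{-j}$ for all $j$, the left side consists of $m$ terms whose product is one, so their sum is at least $m$. Otherwise the first $j$ with $Y_j<m^{-j}$ alone contributes at least $m$.

Now follow the dose up to the time $t_*$ at which it ends or $p_0$ falls to $W^{-m}$, whichever is earlier. Until then $y_j\le W^m$ and $\sqrt W\le\omega\le2W$. Thus $\psi_j(Y_j)=O(\ln W)$ and $R/V=O(W^{-1/2}\ln W)$, uniformly for $1\le\gamma\le2$. We may therefore choose $\delta=O(W^{-1/2}\ln W)$ such that $R\le\delta V$ and $V\le\delta$. Combining Eqs.~(\ref{vdot}) and (\ref{rdot})--(\ref{amgm}) with $\dot p_0=-(\lambda+h)p_0$ gives
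\begin{equation}
\frac{d}{dt}\left[p_0(V+R)+\gamma^mA\right]\ge hp_0(\gamma^m-1-\gamma V)\ge0 .
\end{equation}
The square bracket starts at $(W+\sqrt W)^{-\nu}$. At $t_*$ we have $V+R\le1$ for large $W$, and $p_0(t_*)\le p_0(D)+W^{-m}$. Consequently
\[
(W+\sqrt W)^{-\nu}\le\gamma^m\epsilon+W^{-m},
\]
which is Eq.~(\ref{lower}).

This argument used the loaded states only through Eq.~(\ref{ratio}) and a lower bound on the loss. It therefore also holds when the states are resolved into any number of atomic configurations, provided that each configuration with $j$ molecules captures at a rate between $b_j\lambda$ and $\lambda$, commits at a rate of at most $k_j$ and spoils at a rate of at most $h$, and that a jammed window fails with probability at least $q$.

On a stable resist ($h=0$) the schedule is particularly simple. The sample is held where $c$ is smallest, $w=1+s/c$, and
\begin{equation}
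\lambda(t)=\frac{m}{D+c-t},\qquad \epsilon\le\left(1+\frac Dc\right)^{-\nu}.
\label{ramp}
\end{equation}
The pressure is low whilst many windows are at risk of jamming, and high once only a few remain empty. A dosing time of order $cN^{1/\nu}$ is both necessary and sufficient for $N$ donors.

The advantage of this ramp over constant pressure is not tied to the reduced model. Consider any finite reaction network at fixed temperature, with $h=0$ and no desorption, in which a window holds at most $M$ molecules. Capture rates are proportional to $\lambda$. We suppose that thermal steps alone take every loaded window to a decided state, whose chance of failure no longer depends on the dose. We also suppose that a lone molecule always succeeds and that instantaneous saturation sometimes fails. The failure probability $F(\lambda)$ for an unlimited dose at constant $\lambda$ is then rational in $\lambda$, positive for $\lambda>0$ and as $\lambda\to\infty$, and zero at $\lambda=0$. Its leading term $(\tau\lambda)^\nu$ defines $\tau$ and $\nu$, and hence $m$ and $c$, in agreement with Eq.~(\ref{tau}). With $l=\ln(D/\tau)$ and $D\to\infty$, the ramp and the best constant pressure satisfy
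\begin{align}
\epsilon_{\rm ramp}&\le[1+o(1)]\,m^m(\tau/D)^\nu,\nonumber\\
\epsilon_{\rm const}&\ge[1-o(1)]\,(\nu l)^\nu(\tau/D)^\nu .
\label{compare}
\end{align}

To see this, note that a loaded window passes through at most $M$ periods of purely thermal motion, each with an exponential tail. Under any schedule, it remains undecided for a time $H$ with probability $O(e^{-H/H_0})$, where $H_0$ is fixed. For the ramp, put $L=D+c$, so that $p_0=(1-t/L)^m$, and take $H=\tau l^2$. If the first capture occurs at a time $t\le L-\tau l^3$, then $\lambda$ rises by a factor of at most $(1-1/l)^{-1}$ during the next interval $H$. A higher $\lambda$ only lowers the probability of each waiting period. Every history in that interval is thus at most $(1-1/l)^{-M}$ times as likely as at the constant rate $\lambda(t)$. Since $\tau\lambda(t)\le m/l^3$, the window fails with probability at most $[1+o(1)][\tau\lambda(t)]^\nu+O(e^{-H/H_0})$. Now
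\[
\int_0^D\lambda p_0\,(\tau\lambda)^\nu dt=\frac{m^m\tau^\nu D}{L^m},
\]
and the remaining windows have total weight $(\tau l^3/L)^m=o(D^{-\nu})$. This proves the first bound.

For a constant rate, put $\lambda_0=\nu(l-2\ln l)/D$. If $\lambda\le\lambda_0$, the empty windows alone give $\epsilon\ge l^{2\nu}(\tau/D)^\nu$. If $\lambda>\lambda_0$, a fraction $1-o(1)$ of the windows load before $D/2$. They fail with probability $F(\lambda)-O(e^{-D/2H_0})$, which is at least $[1-o(1)](\tau\lambda_0)^\nu$. This proves the second bound.

The ramp therefore lowers the error by an asymptotic factor of at least $l/4$ for $m=2$ and $4l^2/27$ for $m=3$. For example, with $m=3$ and $D=10^4\tau$, Eq.~(\ref{ramp}) guarantees $\epsilon\le2.7\times10^{-7}$. The leading-order error at the best constant pressure, $\min_\lambda[e^{-\lambda D}+(\tau\lambda)^2]$, is $2.6\times10^{-6}$.

On a decaying resist the temperature must be varied as well. Suppose that $c\propto e^{E/k_BT}$ and $h=h_g+h_1e^{-E_H/k_BT}$, where $h_g$ describes background gas and $E_H>E$ is the barrier to hydrogen migration. Within the allowed range, the maximum in Eq.~(\ref{ode}) lies at
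\begin{equation}
\frac{1}{k_BT}={\rm const}+\frac{m\ln w}{E_H-E},
\end{equation}
so the sample is warmed as the dose proceeds. Longer dosing no longer helps indefinitely, because $w$ approaches the zero of the right-hand side of Eq.~(\ref{ode}). The least error cannot increase with $D$, since a schedule may be extended with the gas off. Equations (\ref{upper}) and (\ref{lower}) thus give the least error at any duration, to leading order when it is small:
\begin{equation}
\epsilon_\infty=\min_T
\begin{cases}
2\,(h\tau)^{1/2}, & m=2,\\[2pt]
3\,(h\tau/2)^{2/3}, & m=3 .
\end{cases}
\label{floor}
\end{equation}
As an illustration, not a fit, take $q=1/2$, $k_j=10^{12}e^{-0.9\,{\rm eV}/k_BT}$ s$^{-1}$, $h_g=10^{-6}$ s$^{-1}$, $h_1=10^{13}$ s$^{-1}$ and $E_H=1.7$ eV, the last being close to the measured barrier \cite{owen}. The minimum lies near 450 K, with $\epsilon_\infty\approx2\times10^{-4}$ for $m=2$ and $7\times10^{-6}$ for $m=3$. No schedule of phosphine alone is then likely to complete an array much larger than $1/\epsilon_\infty$.

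\begin{figure}
\centering
\begin{tabular}{lcc}
\hline\hline
Start & \multicolumn{2}{c}{$\circ\quad\circ\quad\circ$}\\
Cover & I---I\quad$\circ$ & I\quad$\circ$\quad I\\
Dose & I---I\quad P & I\quad P\quad I\\
Release\qquad & $\circ\quad\circ$\quad P & $\circ$\quad P\quad$\circ$\\
\hline\hline
\end{tabular}
\caption{Loading a three-dimer window through an inhibitor. A circle is a bare dimer, P is a dimer carrying PH$_2$+H, and I and I---I are inhibitor molecules on one and two dimers. In either column the window admits one phosphine molecule and afterwards gives it three dimers on which to dissociate.}
\label{fig}
\end{figure}

The final step is to pass this limit, which arises because the dimers needed for dissociation are also open to the gas. Figure \ref{fig} shows how these two roles can be separated. The patterned surface is first exposed for a time $t_1$ to an inhibitor, which covers all but at most one dimer of each window. It is then dosed with phosphine for a time $t_2$. Finally the gas is removed and the sample is warmed for a time $t_3$ to release the inhibitor. The cycle can be repeated without inspecting any window.

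Removable site blocking has been used to dilute dopants in atomic layer deposition \cite{yanguas}, and Stock \emph{et al.} \cite{stock} suggested using phosphine to plug stray sites. The isolation of single sites by pairwise reactions goes back to Flory \cite{flory}. We use it here to count molecules: a species that takes two adjacent dimers out of three must leave exactly one.

The inhibitor must not react with the resist or the phosphorus fragments, and must have four properties. (i) During the first exposure, a window with two or more bare dimers loses at least one of them at a rate of at least $g$, by adsorption or by spreading of an adsorbed molecule. (ii) During the two exposures, covered dimers are uncovered at a total rate of at most $d$, including displacement by phosphine. (iii) A window that starts the cycle bare captures phosphine with probability at least $\alpha>0$. (iv) On warming, each inhibitor molecule leaves intact at a rate of at least $r$, and a lone phosphine molecule in a cleared window commits at a rate of at least $r$. Under these conditions $n$ cycles give
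\begin{gather}
\epsilon\le(1-\alpha)^n+\beta/\alpha,\label{inhib}\\
\beta=4e^{-gt_1/2}+8e^{-rt_3/2}+d\,(t_1+t_2)+\int_{\rm cycle}\!h\,dt .\nonumber
\end{gather}

To prove this, note that a waiting time $X$ for $i$ successive steps, each of rate at least $u$, has $\langle e^{uX/2}\rangle\le2^i$. It therefore exceeds $t$ with probability at most $2^ie^{-ut/2}$. Covering takes at most two steps. Release takes at most three, namely three departures, or two departures and commitment. The first two terms of $\beta$ bound the probabilities that these stages are unfinished. The last two bound the probabilities of uncovering and of spoiling at any point in the cycle. If none of these faults occurs, at most one dimer is open to phosphine, and the window ends the cycle either committed or bare. A bare window thus suffers a fault with probability at most $\beta$, and returns bare with probability at most $1-\alpha$. Summing over cycles gives Eq.~(\ref{inhib}).

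When $h=d=0$, taking $t_1$, $t_3$ and $n$ proportional to $\ln N$ makes $\epsilon\ll1/N$ in a total time $O(\ln^2N)$. If the last dimer never takes an inhibitor and captures phosphine at a rate $\lambda'>0$, then $1-\alpha\le e^{-\lambda't_2}$, and one cycle of length $O(\ln N)$ suffices. Phosphine alone needs a time of order $N$ or $\sqrt N$. When $h$ and $d$ are both at most $\eta$ in units of the other rates, which are held fixed, taking $t_1$, $t_3$ and $n$ proportional to $\ln(1/\eta)$ gives $\epsilon=O[\eta\ln(1/\eta)]$ as $\eta\to0$. For $h$ of order $\eta$, the limit of Eq.~(\ref{floor}) is of order $\eta^{1/2}$ or $\eta^{2/3}$. In both cases the inhibitor outperforms every phosphine schedule by a factor that grows without bound.

Studies of the clean surface suggest benzene as a first candidate. It chemisorbs intact at 300 K, saturates near one molecule per two dimers and desorbs on heating \cite{taguchi}. At room temperature its initial state converts to a second state with a time constant of 19 minutes \cite{borovsky}. These states are assigned to binding on one and on two dimers \cite{silvestrelli}, although their relative stability is disputed \cite{johnston}. We know of no measurement of benzene in a three-dimer window, and we do not claim that it has properties (i)--(iv). The quantities to measure are $\alpha$ and the rate $d$, which includes conversion back to the one-dimer state.

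In the above discussion we have assumed that commitment guarantees a donor, whereas some PH fragments have been seen not to incorporate \cite{wyrick}. If committed windows fail with a fixed probability $\epsilon_0<q$, the total error for phosphine alone becomes $\epsilon_0+(1-\epsilon_0)\epsilon$, with $q$ replaced by $(q-\epsilon_0)/(1-\epsilon_0)$. The form of the optimal schedule is unchanged. In Eq.~(\ref{inhib}), $\epsilon_0$ is simply added to the right-hand side. Our results bound the error caused by dosing, and only experiment can show whether the total yield will exceed the measured values of Refs.~\onlinecite{wyrick} and \onlinecite{stock}.

We have found an asymptotically optimal pressure and temperature schedule for loading single phosphorus donors through a hydrogen resist, and the least error attainable with phosphine alone in the kinetic model. The schedule needs no new chemistry and no return of the tip to any site. We have also given conditions under which a removable inhibitor passes that limit. The same competition between crowding and dissociation is predicted for acceptor precursors \cite{campbell}, so these strategies should also be relevant to arrays of other dopants.

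\begin{thebibliography}{99}

\bibitem{kane} B. E. Kane, Nature \textbf{393}, 133 (1998).

\bibitem{obrien} J. L. O'Brien, et al., Phys. Rev. B \textbf{64}, 161401(R) (2001).

\bibitem{schofield} S. R. Schofield, et al., Phys. Rev. Lett. \textbf{91}, 136104 (2003).

\bibitem{fuechsle} M. Fuechsle, et al., Nat. Nanotechnol. \textbf{7}, 242 (2012).

\bibitem{wyrick} J. Wyrick, et al., ACS Nano \textbf{16}, 19114 (2022); arXiv:2112.12200.

\bibitem{ivie} J. A. Ivie, et al., Phys. Rev. Applied \textbf{16}, 054037 (2021); arXiv:2105.12074.

\bibitem{stock} T. J. Z. Stock, et al., Adv. Mater. \textbf{36}, 2312282 (2024); arXiv:2311.05752.

\bibitem{pavlova} T. V. Pavlova, J. Chem. Phys. \textbf{162}, 194701 (2025); T. V. Pavlova, V. M. Shevlyuga, arXiv:2607.27939 (2026).

\bibitem{warschkow} O. Warschkow, et al., J. Chem. Phys. \textbf{144}, 014705 (2016).

\bibitem{bellman} R. Bellman, \emph{Dynamic Programming} (Princeton University Press, Princeton, 1957).

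\bibitem{owen} J. H. G. Owen, D. R. Bowler, C. M. Goringe, K. Miki, G. A. D. Briggs, Phys. Rev. B \textbf{54}, 14153 (1996).

\bibitem{yanguas} A. Yanguas-Gil, K. E. Peterson, J. W. Elam, Chem. Mater. \textbf{23}, 4295 (2011).

\bibitem{flory} P. J. Flory, J. Am. Chem. Soc. \textbf{61}, 1518 (1939).

\bibitem{taguchi} Y. Taguchi, M. Fujisawa, T. Takaoka, T. Okada, M. Nishijima, J. Chem. Phys. \textbf{95}, 6870 (1991).

\bibitem{borovsky} B. Borovsky, M. Krueger, E. Ganz, Phys. Rev. B \textbf{57}, R4269 (1998).

\bibitem{silvestrelli} P. L. Silvestrelli, F. Ancilotto, F. Toigo, Phys. Rev. B \textbf{62}, 1596 (2000).

\bibitem{johnston} K. Johnston, J. Kleis, B. I. Lundqvist, R. M. Nieminen, Phys. Rev. B \textbf{77}, 121404(R) (2008).

\bibitem{campbell} Q. Campbell, A. D. Baczewski, R. E. Butera, S. Misra, arXiv:2108.10805 (2021).

\end{thebibliography}
\end{document}
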